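\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bmu}{{\bm u}}
\newcommand{\bmv}{{\bm v}}
\newcommand{\ri}{\mathrm i}
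\newcommand{\wt}{\widetilde}
\newcommand{\qq}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Edge Eigenvectors of Random Regular Graphs via a Single Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Huang and Yau (2025) proved that the edge eigenvectors of random $d$-regular graphs converge to independent Gaussian waves of variance one, independently of the edge eigenvalues. We give a short proof of this theorem from two of its original inputs, the local law and edge universality. The main observation is that switching two distant edges exchanges the cavity messages that an edge eigenvector carries on them. This follows from an elementary perturbation argument at one spectral parameter. Stein's method then gives the Gaussian limit, its variance and the independence in a single computation.
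\end{abstract}

{\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents}

\section{Introduction}

The extreme nontrivial eigenvalues of a regular graph measure its expansion, and their eigenvectors are the basis of spectral partitioning; see the survey \cite{HLW}. For a uniformly random $d$-regular graph with $d\geq3$ fixed, these eigenvalues are now well understood. Huang and Yau \cite{HY}, extending \cite{BHY}, proved a local law for the Green's function up to the spectral edge. Huang, McKenzie and Yau \cite{HMY} then showed that the extreme eigenvalues fluctuate like those of the Gaussian Orthogonal Ensemble (GOE).

For eigenvectors, the natural local limit is Elon's \emph{Gaussian wave} \cite{Elon}, the counterpart on the regular tree of Berry's random wave \cite{Berry}. Backhausz and Szegedy \cite{BS} proved by an entropy argument that almost eigenvectors are close to Gaussian waves with some variance in $[0,1]$. Dembo and McKenzie \cite{DM} simplified that argument and extended it to trees of finite cone type. For edge eigenvectors, He, Huang and Yau \cite{HHY} proved that the variance is one, and that the waves are independent of each other and of the eigenvalues. More recently, He, Huang and Wang \cite{HHW} obtained variance one on compact bulk intervals by combining \cite{BS} with a quantitative entropy estimate.

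In this paper we give a short proof of the theorem of \cite{HHY}. The original proof, which to our knowledge is the only one so far, resamples the whole boundary of a large ball and expands the new Green's function by Schur complements. It then identifies the limit of the imaginary part as a random harmonic function, and recovers the eigenvectors from its boundary measure. Since the Green's function contains all eigenvectors, that route also needs optimal rigidity and new tightness estimates for the Stieltjes transform and the eigenvalue counting function. We instead follow a fixed number of eigenvectors through one switching. Beyond the statements of the local law and of edge universality, we use only linear algebra and characteristic functions.

For Wigner matrices and for sparse graphs of growing degree, normality of eigenvectors has been proved by comparison with Gaussian or Gaussian divisible ensembles \cite{KY,TV,BY,BoHY}, and in \cite{HHCW} by the method of \cite{HHY}. As in \cite{HHY}, the Gaussian law here comes from a central limit theorem on the boundary of a ball.

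Several of our ingredients are borrowed. The boundary sum and the variables \eqref{e:messages}, with their first two moments on a random edge, come from \cite[Section 3.2]{HHY}. These variables are the usual non-backtracking lift of an eigenvector (see e.g.\ \cite{Ana}), and they correspond to the fields of the nonrigorous cavity method \cite{KTW}. The stability of a top eigenvector under resampling of few entries was studied in \cite{BLZ,BL}. Switchings are a classical tool \cite{MWW}, and Johnson \cite{Joh} combined them with Stein's method to count cycles. Single switchings also appear in \cite{HHW}, where Gaussianity of the eigenvectors is an input to the switching argument. We use Stein's method \cite{Stein} in Tikhomirov's form \cite{Tik}. Our contribution is the exchange rule of Proposition \ref{p:exchange} and the proof built on it.

\subsection{Main Results}

Let $A_1>A_2>\cdots$ be the \emph{Airy$_1$ point process}, the scaling limit of the largest GOE eigenvalues. Its points are almost surely distinct; see \cite{TW,RRV}. Let $\cX_d$ be the infinite $d$-regular tree with root $o$, and put
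\begin{align*}
p=\frac1{\sqrt{d-1}},\qquad \cA=\frac{d(d-1)}{(d-2)^2}.
\end{align*}
The \emph{Gaussian wave} $\Psi$ with eigenvalue $2\sqrt{d-1}$ is the centered Gaussian process on $\cX_d$ with covariance
\begin{align}\label{e:K}
K(i,j)=p^{n}\left(1+\frac{(d-2)n}{d}\right),\qquad n=\dist(i,j).
\end{align}
In a random regular graph $\cG$, the ball $\cB_r(o,\cG)$ of fixed radius around a vertex $o$ is a tree with probability $1-\oo(1)$. We identify it with $\cB_r(o,\cX_d)$ by a uniformly random root-preserving isomorphism. Ordering the children of each vertex by their labels gives the same limit, by invariance under relabelling.

\begin{theorem}[{\cite[Theorem 1.1]{HHY}}]\label{t:main}
Fix $d\geq3$, $k\geq1$, $r\geq0$ and a vertex $o$. Let $A$ be the adjacency matrix of a uniformly random simple $d$-regular graph $\cG$ on $N$ vertices. Let $\lambda_1\geq\cdots\geq\lambda_N$ be the eigenvalues of $H=pA$, and let $\bmu_1,\dots,\bmu_N$ be corresponding orthonormal eigenvectors, multiplied by independent uniform signs. Then, as $N\to\infty$,
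\begin{align*}
\Big((\cA N)^{2/3}(\lambda_{s+1}-2),\ \sqrt N\bmu_{s+1}|_{\cB_r(o,\cG)}\Big)_{1\leq s\leq k}\Rightarrow\Big(A_s,\ Z_s|_{\cB_r(o,\cX_d)}\Big)_{1\leq s\leq k},
\end{align*}
where $Z_1,\dots,Z_k$ are copies of $\Psi$, independent of each other and of $(A_s)_{s\geq1}$.

The same holds with $(-\lambda_{N+1-s},\bmu_{N+1-s})$ in place of $(\lambda_{s+1},\bmu_{s+1})$, and with $\Psi$ replaced by $(-1)^{\dist(o,\cdot)}\Psi$, the Gaussian wave with eigenvalue $-2\sqrt{d-1}$.
\end{theorem}

\begin{remark}
The convergence of the eigenvalues alone is the edge universality theorem of \cite{HMY}, which we quote, as does \cite{HHY}. Our statement about eigenvectors, Proposition \ref{p:clt}, depends only on the local law.
\end{remark}

\subsection{Proof ideas}

Let $\psi=\sqrt N\bmu_2$, and call $\psi(b)-p\psi(a)$ the \emph{message} on the oriented edge $(a,b)$. By Green's identity, $\psi(o)$ is essentially a sum $X=\sum_yY_y$ of many small terms. Each $Y_y$ is a deterministic multiple of the message on one boundary edge of a large ball around $o$.

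If the $Y_y$ were independent, with independent copies $Y_y'$, we would have
\begin{align}\label{e:idea}
\bE\big[Y_ye^{\ri\theta X}\big]=\bE\big[Y'_ye^{\ri\theta(X-Y_y+Y'_y)}\big].
\end{align}
This identity is all that Stein's proof of the central limit theorem needs from independence. We obtain it, up to a polynomially small error, by switching the boundary edge with a uniformly random edge. The switching preserves the law of the graph. It replaces one boundary message by the message on the random edge, and leaves the other boundary messages almost unchanged. The mean and variance of the new message are known exactly from orthonormality, which is why no variance is lost.

An eigenvector can be followed through a switching because its eigenvalue moves by at most $N^{-1+\oo(1)}$, far less than the spacing $N^{-2/3}$. For the same reason, a smooth function of the rescaled eigenvalues can be inserted in \eqref{e:idea}. This function removes the event of a small gap, and it also yields the independence.

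\subsection{Outline of the Paper}

Section \ref{s:prelim} introduces the tree identities and the switching, and states the two quoted results. Section \ref{s:main} proves Theorem \ref{t:main}. Two short computations on the tree are given in Appendix \ref{s:app}.

\subsection{Notation}

We write $\qq N=\{1,\dots,N\}$, and take $N$ large with $dN$ even. The vertex sets of the ball and the sphere of radius $n$ around $o$ in $\cX_d$ are $\bB_n$ and $\bS_n$. The parent of $y\neq o$ in $\cX_d$ is $y^-$. We write $X\lesssim Y$ for $X=\OO(Y)$, and
\begin{align*}
X\approx Y\quad\text{if}\quad X-Y=\OO(N^{-\varepsilon})\text{ for some constant }\varepsilon>0.
\end{align*}
Constants may depend on $d,k,r$ and on fixed test functions, but not on $N$, the graph or the vertices involved. The relation $\approx$ is preserved under multiplication by $N^{\oo(1)}$ and under sums of $N^{\oo(1)}$ terms.

\section{Preliminaries}\label{s:prelim}

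Our parameters are
\begin{align*}
\ell=\lfloor\sqrt{\log N}\rfloor,\qquad \eta=N^{-2/3},\qquad z=2+\ri\eta,\qquad \fR=\frac{\fc}{4}\log_{d-1}N,\qquad L=(\log N)^{\fC},
\end{align*}
where $\fc,\fC$ are the constants of Theorem \ref{t:local}. The radius $\ell$ is chosen so that $|\bB_\ell|=N^{\oo(1)}$ and $L^3p^\ell\to0$.

\subsection{Green's Function of the Tree}

For two vertices of $\cX_d$, or two vertices of $\cG$, put
\begin{align*}
g(x,y)=\frac{p^{\dist(x,y)}}{1-p^2}.
\end{align*}
On $\cX_d$, the kernel $-g$ is the Green's function at the spectral edge $2$. The following form of Green's identity is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:tree}
Let $i,j\in\bB_{\ell-1}$. If $f:\bB_\ell\to\bR$ satisfies $p\sum_{x'\sim x}f(x')=\lambda f(x)$ for all $x\in\bB_{\ell-1}$, then
\begin{align}\label{e:green}
f(i)=\sum_{y\in\bS_\ell}g(i,y)\big(f(y)-pf(y^-)\big)+(2-\lambda)\sum_{x\in\bB_{\ell-1}}g(i,x)f(x).
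\end{align}
Moreover, the covariance \eqref{e:K} satisfies
\begin{align}\label{e:cov}
K(i,j)=\frac1{\cA}\sum_{y\in\bS_\ell}g(i,y)g(j,y).
\end{align}
\end{lemma}

\subsection{Switchings}\label{s:switch}

For each simple $d$-regular graph $\cG$ on $\qq N$, fix an ordered orthonormal eigenbasis $(\bmu_s^{\cG})_s$ with $\bmu_1^{\cG}=\bm1/\sqrt N$. A \emph{chart} of $\cG$ is a map $\phi:\bB_\ell\to\qq N$ that sends the neighbors of each $x\in\bB_{\ell-1}$ bijectively onto the neighbors of $\phi(x)$. Our probability space is the finite set of configurations
\begin{align*}
\omega=(\cG,\phi,(a',b'),\sigma)
\end{align*}
with the uniform measure. Here $\phi$ is a chart of $\cG$, $(a',b')$ is an oriented edge of $\cG$, called the \emph{marked edge}, and $\sigma\in\{\pm1\}^N$. We set $\bmu_s=\sigma_s\bmu_s^{\cG}$.

All graphs have the same number of charts and of oriented edges. Hence $\cG$ is uniform, and given $\cG$ the other three components are independent and uniform. Given $\cG$, each $\phi(x)$ is uniform on $\qq N$, since it is the endpoint of a non-backtracking random walk from a uniform vertex.

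Fix $y\in\bS_\ell$ and write $(a,b)=(\phi(y^-),\phi(y))$. Call $\omega$ \emph{switchable} if $\phi$ is injective, $a',b'\notin\phi(\bB_\ell)$, and neither $\{a,b'\}$ nor $\{a',b\}$ is an edge. In this case define $\wt\omega=(\wt\cG,\wt\phi,(a',b),\wt\sigma)$ as follows:
\begin{itemize}
\item $\wt\cG$ is $\cG$ with the edges $\{a,b\},\{a',b'\}$ replaced by $\{a,b'\},\{a',b\}$;
\item $\wt\phi(y)=b'$, and $\wt\phi=\phi$ elsewhere;
\item $\wt\sigma_s=\sigma_s\sgn\langle\bmu_s^{\cG},\bmu_s^{\wt\cG}\rangle$, with $\sgn0=1$.
\end{itemize}
If $\omega$ is not switchable, set $\wt\omega=\omega$. A tilde on a random variable denotes its value at $\wt\omega$. The choice of signs ensures that $\langle\bmu_s,\wt\bmu_s\rangle\geq0$.

\begin{lemma}\label{l:invariance}
For each $y\in\bS_\ell$, the configurations $\omega$ and $\wt\omega$ have the same law.
\end{lemma}

\begin{proof}
Let $\omega$ be switchable. Then $\wt\cG$ is simple and $d$-regular. The only vertex of $\phi(\bB_{\ell-1})$ whose neighbors change is $a$, which loses $b$ and gains $b'$. So $\wt\phi$ is an injective chart of $\wt\cG$, and its image avoids $a'$ and $b$. Thus $\wt\omega$ is switchable, and switching it returns $\omega$. An involution of a finite set preserves the uniform measure.
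\end{proof}

\subsection{Local Law and Edge Universality}

Call a vertex $x$ of $\cG$ \emph{good} if $\cB_{\fR}(x,\cG)$ is a tree. The \emph{tree extension} of a graph with degrees at most $d$ is the $d$-regular graph obtained by attaching infinite $(d-1)$-ary trees at the vertices of smaller degree. We need the following case of the local law; this formulation follows \cite[Section 3]{HYnotes}.

\begin{theorem}[{\cite[Proposition 2.1, Theorems 1.4 and 4.2]{HY}}]\label{t:local}
Fix $d\geq3$. There are constants $\fb,\fc\in(0,1/2)$ and $\fC>0$, and a set $\Omega$ of graphs with $\bP(\cG\notin\Omega)\lesssim N^{-1+\fc}$, such that every $\cG\in\Omega$ has the following properties.
\begin{enumerate}
\item At most $N^{\fc}$ vertices are not good.
\item Every unit eigenvector satisfies $\|\bmu\|_\infty\leq L/\sqrt N$.
\item For $\zeta=\pm2+\ri\eta$ and all vertices $x,y$, we have $(H-\zeta)^{-1}_{xy}=(pA'-\zeta)^{-1}_{xy}+\OO(N^{-\fb})$, where $A'$ is the adjacency operator of the tree extension of $\cB_{\fR/100}(\{x,y\},\cG)$.
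\end{enumerate}
\end{theorem}

Write $G=(H-z)^{-1}$. We use the third property only through the next corollary, which is checked in Appendix \ref{s:app}.

\begin{corollary}\label{c:local}
After decreasing $\fb>0$, for every $\cG\in\Omega$ and all good vertices $x,y$,
\begin{align}\label{e:local}
G_{xy}=-g(x,y)+\OO(N^{-\fb}),\qquad \sum_{w\in\qq N}|G_{xw}|^2\lesssim\frac{N^{-\fb}}{\eta}.
\end{align}
\end{corollary}

The second quoted result is edge universality.

\begin{theorem}[{\cite[Theorem 1.2]{HMY}}]\label{t:edge}
Fix $d\geq3$ and $m\geq1$. Each of the vectors $((\cA N)^{2/3}(\lambda_{s+1}-2))_{1\leq s\leq m}$ and $((\cA N)^{2/3}(-\lambda_{N+1-s}-2))_{1\leq s\leq m}$ converges in law to $(A_1,\dots,A_m)$.
\end{theorem}

\section{Convergence of Edge Eigenvectors}\label{s:main}

In this section the index $s$ runs over $2,\dots,k+1$ unless stated otherwise. Let $\psi_s=\sqrt N\bmu_s$. The messages on the boundary edges and on the marked edge are
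\begin{align}\label{e:messages}
h_s(x)=\psi_s(\phi(x))-p\psi_s(\phi(x^-))\quad(x\in\bS_\ell),\qquad h_s'=\psi_s(b')-p\psi_s(a').
\end{align}
Put
\begin{align*}
\Lambda=\big((\cA N)^{2/3}(\lambda_s-2)\big)_{2\leq s\leq k+2},\qquad \cW=\{x\in\bR^{k+1}:x_1>\cdots>x_{k+1}\},
\end{align*}
and fix a complex-valued function $\Phi\in C_c^\infty(\cW)$, extended by zero to $\bR^{k+1}$.

For $y\in\bS_\ell$, consider the switching at $y$. Let $\cE_y$ be the event that $\cG,\wt\cG\in\Omega$, that all vertices of $\phi(\bB_\ell)\cup\{a',b'\}$ are good, and that $\dist(\phi(o),a')>\fR$. Goodness and distances between vertices in $\qq N$ always refer to $\cG$. Each of these vertices is uniform given $\cG$, so Lemma \ref{l:invariance} and a union bound give
\begin{align}\label{e:bad}
\bP(\cE_y^c)\lesssim\bP(\cG\notin\Omega)+|\bB_\ell|N^{-1+\fc}+(d-1)^{\fR}/N\approx0.
\end{align}
Recall that $\ell=\oo(\fR)$. On $\cE_y$ the chart $\phi$ therefore preserves distances, and $a',b'$ are at distance at least $\fR/2$ from its image. In particular, $\omega$ is switchable.

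\subsection{Eigenvectors of Switched Graphs}

The next proposition says that the switching brings the message on the marked edge to the boundary, and changes nothing else that we observe.

\begin{proposition}\label{p:exchange}
On $\cE_y$ we have $\Phi(\wt\Lambda)\approx\Phi(\Lambda)$. If in addition $\Phi(\Lambda)\neq0$, then
\begin{align*}
\wt h_s(y)\approx h_s',\qquad \wt h_s(x)\approx h_s(x)\quad\text{for all }x\in\bS_\ell\setminus\{y\}.
\end{align*}
\end{proposition}

We deduce it from a perturbation lemma. Let $\xi=\wt H-H$. On $\cE_y$ this matrix has eight nonzero entries. They equal $\pm p$ and lie in the rows and columns $a,b,a',b'$.

\begin{lemma}\label{l:perturb}
On $\cE_y$ we have
\begin{align}\label{e:shift}
|\wt\lambda_s-\lambda_s|\lesssim L^2/N,\qquad 1\leq s\leq k+2.
\end{align}
If in addition $\Phi(\Lambda)\neq0$, then for $2\leq s\leq k+1$ and every good vertex $x$,
\begin{align}\label{e:perturb}
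\wt\psi_s(x)+(G\xi\wt\psi_s)(x)\approx\psi_s(x).
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:exchange}]
By \eqref{e:shift}, $|\wt\Lambda-\Lambda|\lesssim L^2N^{-1/3}$. This gives the first claim, since $\Phi$ is Lipschitz.

Now assume $\Phi(\Lambda)\neq0$ and drop the index $s$. Let $(x_0,x_1)$ be an oriented edge of $\cG$ with good endpoints. By \eqref{e:perturb}, \eqref{e:local} and $\|\wt\psi\|_\infty\leq L$,
\begin{align}\label{e:change}
\wt\psi(x_1)-p\wt\psi(x_0)\approx\psi(x_1)-p\psi(x_0)+\sum_{w\in\{a,b,a',b'\}}\big(g(x_1,w)-pg(x_0,w)\big)(\xi\wt\psi)(w).
\end{align}
The coefficient $g(x_1,w)-pg(x_0,w)$ equals $1$ if $w=x_1$. It vanishes if $\dist(x_1,w)=\dist(x_0,w)+1$, and it is $\approx0$ if $w$ is at distance at least $\fR/2$ from the edge.

First take $(x_0,x_1)=(\phi(x^-),\phi(x))$ with $x\in\bS_\ell\setminus\{y\}$. The paths from the leaf $x$ to $y$ and to $y^-$ pass through $x^-$, so the terms $w=a,b$ vanish. The vertices $a',b'$ are far away. Hence $\wt h(x)\approx h(x)$.

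Next take $(x_0,x_1)=(a',b')$. The term $w=a'$ vanishes and $a,b$ are far away, so only $w=b'$ contributes. Since $(\xi\wt\psi)(b')=p\wt\psi(a)-p\wt\psi(a')$, equation \eqref{e:change} becomes
\begin{align*}
\wt\psi(b')-p\wt\psi(a')\approx h'+p\wt\psi(a)-p\wt\psi(a').
\end{align*}
Thus $\wt h(y)=\wt\psi(b')-p\wt\psi(a)\approx h'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:perturb}]
A unit vector $\bmv$ in the span of $\bmu_1,\dots,\bmu_s$ has $\|\bmv\|_\infty^2\leq sL^2/N$. Hence $\langle\bmv,\wt H\bmv\rangle\geq\lambda_s-8sL^2/N$, and the min-max principle gives $\wt\lambda_s\geq\lambda_s-8sL^2/N$. Exchanging the two graphs proves \eqref{e:shift}.

Assume $\Phi(\Lambda)\neq0$ and fix $2\leq s\leq k+1$. Since $\Lambda$ lies in a fixed compact subset of $\cW$, and $\lambda_1=d/\sqrt{d-1}>2$, we have $|\lambda_s-2|\lesssim\eta\lesssim|\lambda_t-\lambda_s|$ for all $t\neq s$. As $L^2/N=\oo(\eta)$, \eqref{e:shift} gives
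\begin{align}\label{e:gap}
|\wt\lambda_s-z|\lesssim\eta\lesssim|\lambda_t-\wt\lambda_s|,\quad\text{and hence}\quad|\lambda_t-z|\lesssim|\lambda_t-\wt\lambda_s|,\qquad t\neq s.
\end{align}
Write $\wt\bmu_s=\kappa\bmu_s+\bmv$ with $\bmv\perp\bmu_s$. Our choice of signs gives $0\leq\kappa\leq1$. The eigenvalue equations imply $(\wt\lambda_s-\lambda_t)\langle\bmu_t,\wt\bmu_s\rangle=\langle\bmu_t,\xi\wt\bmu_s\rangle$, so
\begin{align}\label{e:v}
\|\bmv\|^2=\sum_{t\neq s}\frac{\langle\bmu_t,\xi\wt\bmu_s\rangle^2}{(\lambda_t-\wt\lambda_s)^2}
\lesssim\sum_{t}\frac{\langle\bmu_t,\xi\wt\bmu_s\rangle^2}{|\lambda_t-z|^2}
=\|G\xi\wt\bmu_s\|^2\lesssim\frac{L^2}{N}\cdot\frac{N^{-\fb}}{\eta}.
\end{align}
The first inequality is \eqref{e:gap}. The second follows from \eqref{e:local}, because $\xi\wt\bmu_s$ is supported on four good vertices and has entries $\OO(L/\sqrt N)$. In particular, $1-\kappa\leq\|\bmv\|^2\lesssim L^2N^{-1/3}$.

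Applying $G$ to the identity $(H-z+\xi)\wt\psi_s=(\wt\lambda_s-z)\wt\psi_s$, we obtain
\begin{align*}
\wt\psi_s+G\xi\wt\psi_s=\kappa\,\frac{\wt\lambda_s-z}{\lambda_s-z}\,\psi_s+\sqrt N(\wt\lambda_s-z)G\bmv.
\end{align*}
By \eqref{e:shift} and $|\lambda_s-z|\geq\eta$, the coefficient of $\psi_s$ is $1+\OO(L^2N^{-1/3})$. Since $\|\psi_s\|_\infty\leq L$, the first term on the right is $\approx\psi_s(x)$ at $x$. For the second term, Cauchy--Schwarz with \eqref{e:local}, \eqref{e:gap} and \eqref{e:v} gives
\begin{align*}
\big|\sqrt N(\wt\lambda_s-z)(G\bmv)(x)\big|\lesssim\sqrt N\,\eta\,\Big(\frac{N^{-\fb}}{\eta}\Big)^{1/2}\Big(\frac{L^2N^{-\fb}}{N\eta}\Big)^{1/2}=LN^{-\fb}\approx0.
\end{align*}
This proves \eqref{e:perturb}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

The theorem follows from a factorization of the characteristic function.

\begin{proposition}\label{p:clt}
Fix real numbers $c_{s,i}$ for $2\leq s\leq k+1$ and $i\in\bB_r$, and let
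\begin{align*}
U=\sum_{s}\sum_{i\in\bB_r}c_{s,i}\psi_s(\phi(i)),\qquad V=\sum_s\sum_{i,j\in\bB_r}c_{s,i}c_{s,j}K(i,j).
\end{align*}
Then for every $\Phi\in C_c^\infty(\cW)$,
\begin{align*}
\bE\big[\Phi(\Lambda)e^{\ri U}\big]=e^{-V/2}\,\bE[\Phi(\Lambda)]+\oo(1).
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:edge}, $\Lambda\Rightarrow\bm A:=(A_1,\dots,A_{k+1})$, which lies in $\cW$ almost surely. So $\lambda_2,\dots,\lambda_{k+1}$ are simple with probability $1-\oo(1)$, and the choice of eigenbasis is immaterial. By invariance under relabelling, we may replace the fixed root by the uniform vertex $\phi(o)$. When its radius-$r$ ball is a tree, $\phi|_{\bB_r}$ is a uniform isomorphism onto that ball. It therefore suffices to find the joint limit of $\Lambda$ and $(\psi_s\circ\phi|_{\bB_r})_s$.

Given $\delta>0$, choose $\rho\in C_c^\infty(\cW)$ with $0\leq\rho\leq1$ and $\bE[\rho(\bm A)]\geq1-\delta$. For $\tau\in\bR^{k+1}$, Proposition \ref{p:clt} with $\Phi(x)=\rho(x)e^{\ri\langle\tau,x\rangle}$ gives
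\begin{align*}
\limsup_{N\to\infty}\Big|\bE\big[e^{\ri\langle\tau,\Lambda\rangle+\ri U}\big]-e^{-V/2}\,\bE\big[e^{\ri\langle\tau,\bm A\rangle}\big]\Big|\leq2\delta.
\end{align*}
As a function of $(c_{s,i})$, the factor $e^{-V/2}$ is the characteristic function of $k$ independent copies of $\Psi|_{\bB_r}$. Letting $\delta\to0$ and applying L\'evy's continuity theorem proves the claim at the upper edge.

For the lower edge, replace $p$ by $-p$ in the definitions of $H$, $g$, $K$ and the messages. Our identities use only $(d-1)p^2=1$, and our bounds use only $|p|$. Appendix \ref{s:app} proves Corollary \ref{c:local} for both signs. The trivial eigenvalue is now the smallest one, so the indices $2,\dots,k+2$ become $1,\dots,k+1$, and the corresponding eigenvectors are again orthogonal to $\bm1$. With these changes, and the second half of Theorem \ref{t:edge}, all the proofs apply as written. The limiting covariance is \eqref{e:K} multiplied by $(-1)^{\dist(i,j)}$, as claimed.
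\end{proof}

\begin{proof}[Proof of Proposition \ref{p:clt}]
Let $\chi=\bm1(\cG\in\Omega)\Phi(\Lambda)$. Whenever $\chi\neq0$, we have $\|\psi_s\|_\infty\leq L$ and $|\lambda_s-2|\lesssim\eta$. The proof has three steps.

\textit{Step 1.} We write $U$ as a sum of boundary messages. For $y\in\bS_\ell$ define
\begin{align*}
\gamma_s(y)=\sum_{i\in\bB_r}c_{s,i}\,g(i,y),\qquad Y_y=\sum_s\gamma_s(y)h_s(y),\qquad Y_y'=\sum_s\gamma_s(y)h_s',\qquad X=\sum_{y\in\bS_\ell}Y_y.
\end{align*}
The weights $\gamma_s(y)$ are deterministic and $\OO(p^\ell)$. Hence $Y_y,Y_y'=\OO(Lp^\ell)$ whenever $\cG\in\Omega$. Since $\phi$ is a chart, \eqref{e:green} applies to $f=\psi_s\circ\phi$ with $\lambda=\lambda_s$. If $\chi\neq0$, its last term is $\OO(\eta L|\bB_\ell|)\approx0$. Therefore
\begin{align}\label{e:UX}
U\approx X\quad\text{whenever }\chi\neq0.
\end{align}

\textit{Step 2.} Let $\bE'$ be the average over the marked edge, with $\cG,\phi,\sigma$ fixed. The variables $\chi$, $X$ and $Y_y$ do not depend on the marked edge. The vectors $\bmu_2,\dots,\bmu_{k+1}$ are orthonormal and orthogonal to $\bm1$, so
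\begin{align*}
\bE'[h_s']=0,\qquad \bE'[h_s'h_t']=(1+p^2)\langle\bmu_s,\bmu_t\rangle-\frac2d\langle\bmu_s,H\bmu_t\rangle=\Big(1+p^2-\frac{2\lambda_s}{d}\Big)\delta_{st}.
\end{align*}
Note that $1+p^2-4/d=1/\cA$. Thus, whenever $\chi\neq0$,
\begin{align}\label{e:moments}
\bE'[Y_y']=0,\qquad \bE'[(Y_y')^2]\approx V_y:=\frac1{\cA}\sum_s\gamma_s(y)^2.
\end{align}
By \eqref{e:cov}, $\sum_{y\in\bS_\ell}V_y=V$.

\textit{Step 3.} We derive a differential equation for $F(\theta)=\bE[\chi e^{\ri\theta X}]$ on $0\leq\theta\leq1$. For each $y\in\bS_\ell$, the switching at $y$ gives
\begin{align}\label{e:stein}
\bE\big[\chi Y_ye^{\ri\theta X}\big]=\bE\big[\wt\chi\,\wt Y_ye^{\ri\theta\wt X}\big]\approx\bE\big[\chi Y_y'e^{\ri\theta(X-Y_y+Y_y')}\big].
\end{align}
The equality is Lemma \ref{l:invariance}. For the approximation, both integrands are $\OO(L)$ everywhere, so by \eqref{e:bad} we may restrict to $\cE_y$. There Proposition \ref{p:exchange} first lets us replace $\wt\chi$ by $\chi$. If $\chi\neq0$, it then gives $\wt Y_y\approx Y_y'$ and $\wt X\approx X-Y_y+Y_y'$.

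Whenever $\chi\neq0$, Taylor expansion yields
\begin{align*}
Y_y'e^{\ri\theta(Y_y'-Y_y)}=(1-\ri\theta Y_y)Y_y'+\ri\theta(Y_y')^2+\OO(L^3p^{3\ell}).
\end{align*}
We insert this in \eqref{e:stein} and average over the marked edge using \eqref{e:moments}. For some $\varepsilon>0$, uniformly in $y$ and $\theta$,
\begin{align*}
\bE\big[\chi Y_ye^{\ri\theta X}\big]=\ri\theta V_yF(\theta)+\OO(L^3p^{3\ell}+N^{-\varepsilon}).
\end{align*}
Summing over the $\OO(p^{-2\ell})$ vertices $y\in\bS_\ell$, we get
\begin{align*}
F'(\theta)=\ri\sum_{y\in\bS_\ell}\bE\big[\chi Y_ye^{\ri\theta X}\big]=-\theta VF(\theta)+\OO(L^3p^\ell+p^{-2\ell}N^{-\varepsilon}).
\end{align*}
The error tends to zero by the choice of $\ell$. Hence $(e^{\theta^2V/2}F(\theta))'=\oo(1)$ uniformly on $[0,1]$, and $F(1)=e^{-V/2}F(0)+\oo(1)$. The proposition follows from \eqref{e:UX} and $\bP(\cG\notin\Omega)\to0$.
\end{proof}

\appendix

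\section{Proofs of Lemma \ref{l:tree} and Corollary \ref{c:local}}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:tree}]
Since $(d-1)p^2=1$, we have $2g(i,x)-p\sum_{x'\sim x}g(i,x')=\delta_{ix}$ on $\cX_d$. Multiply this by $f(x)$, subtract $g(i,x)$ times the identity $2f(x)-p\sum_{x'\sim x}f(x')=(2-\lambda)f(x)$, and sum over $x\in\bB_{\ell-1}$. This gives
\begin{align*}
f(i)-(2-\lambda)\sum_{x\in\bB_{\ell-1}}g(i,x)f(x)=p\sum_{x\in\bB_{\ell-1}}\sum_{x'\sim x}\big(g(i,x)f(x')-g(i,x')f(x)\big).
\end{align*}
The terms with $x'\in\bB_{\ell-1}$ cancel in pairs. The others have $(x,x')=(y^-,y)$ with $y\in\bS_\ell$, and $pg(i,y^-)=g(i,y)$. This proves \eqref{e:green}.

The function $f=K(j,\cdot)$ satisfies the hypothesis with $\lambda=2$. At $x\neq j$ this holds because $1+(d-2)n/d$ is affine in $n$, and at $x=j$ because $dp^2(1+(d-2)/d)=2$. For $y\in\bS_\ell$,
\begin{align*}
f(y)-pf(y^-)=\frac{d-2}{d}\,p^{\dist(j,y)}=\frac{g(j,y)}{\cA}.
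\end{align*}
So \eqref{e:cov} is a special case of \eqref{e:green}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:local}]
The Green's function of the normalized adjacency operator of $\cX_d$, between vertices at distance $n$, is $m_d(\zeta)(-p\,m_{\rm sc}(\zeta))^n$; see \cite[Proposition 2.2]{HY}. Here $m_{\rm sc}$ is the root of $m^2+\zeta m+1=0$ in the unit disk, and $m_d=-(\zeta+dp^2m_{\rm sc})^{-1}$. At $\zeta=\pm2+\ri\eta$ we have $m_{\rm sc}=\mp1+\OO(\sqrt\eta)$ and $m_d=\mp(1-p^2)^{-1}+\OO(\sqrt\eta)$. So the tree Green's function equals $\mp(\pm p)^n/(1-p^2)+\OO(\sqrt\eta)$, uniformly in $n$.

Let $x,y$ be good and $n=\dist(x,y)$. If $\cB_{\fR/100}(\{x,y\},\cG)$ is connected, it is a subtree of $\cB_{\fR}(x,\cG)$. Its tree extension is then $\cX_d$, with $x,y$ at distance $n$. If it is disconnected, the $(x,y)$ entry for the extension is zero, while $n\geq\fR/50$ and so $p^n\approx0$. In both cases Theorem \ref{t:local} gives
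\begin{align*}
(H-\zeta)^{-1}_{xy}\approx\mp\frac{(\pm p)^n}{1-p^2},\qquad\zeta=\pm2+\ri\eta.
\end{align*}
The upper sign is the first claim of \eqref{e:local}. The lower sign is the same claim with $p$ replaced by $-p$, since $(-H-z)^{-1}$ is the complex conjugate of $-(H+2-\ri\eta)^{-1}$. The second claim follows from the Ward identity $\sum_w|G_{xw}|^2=\Im G_{xx}/\eta$, because $g(x,x)$ is real.
\end{proof}

\end{document}
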